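\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
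\newcommand{\uRHom}{\mathbf{R}\underline{\mathrm{Hom}}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\DRep}{\mathcal{DR}ep}
\newcommand{\GL}{\mathrm{GL}}

\title{Pre-Calabi-Yau compactifications and moduli of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an algebraic existence theorem for Lefschetz fibrations. Every Ginzburg dg algebra, and more generally every Calabi-Yau completion of a finitely cellular dg category deformed by a potential, is the complement of an anticanonical divisor in a pre-Calabi-Yau category with a full exceptional collection. The same holds for an arbitrary finitely cellular Calabi-Yau algebra after adjoining one central variable. In the non-positively graded case, the derived moduli stack of representations is the non-degeneracy locus of a shifted Poisson stack with a projective moduli space.
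\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper has three aims:
\begin{enumerate}
\item[(a)] Compactify a large class of $n$-Calabi-Yau dg algebras $W$ by finite dimensional directed dg categories $\cA$.
\item[(b)] Construct an $n$-pre-Calabi-Yau structure on $\cA$ that degenerates exactly along the boundary.
\item[(c)] Deduce that the derived moduli stack of representations of $W$ has a shifted Poisson compactification.
\end{enumerate}
We work over a field $k$ of characteristic zero, and we assume $n\geq 2$.

Yeung \cite{Yeu2} showed that Calabi-Yau and pre-Calabi-Yau structures induce shifted symplectic and shifted Poisson structures on moduli of representations. The basic geometric example relating the two notions is a smooth projective variety with an anticanonical divisor: the variety is pre-Calabi-Yau \cite{KTV}, and the complement of the divisor is Calabi-Yau. The same picture makes sense for a finite dimensional pre-Calabi-Yau category $\cA$. Following Seidel \cite{Sei}, it has a \emph{divisor} $\partial\cA$ and a \emph{complement} $\cA\setminus\partial\cA$ (Definition \ref{compl_def}). We ask which Calabi-Yau categories are complements.

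In symplectic topology, $\cA$ is the directed Fukaya category of a Lefschetz fibration, $\partial\cA$ is the category of vanishing cycles in the fibre, and the complement corresponds to the wrapped Fukaya category of the total space. Giroux and Pardon \cite{GP} proved that every Weinstein domain admits a Lefschetz fibration up to deformation. Aims (a) and (b) are met by the following algebraic counterpart. A dg category is \emph{finitely cellular} if it is semi-free on finitely many objects and arrows. The algebras $\Pi(Q,n,w)$ are recalled in Section \ref{sec_homog}.

\begin{thm}[=Proposition \ref{examples_prop}, Theorem \ref{main_thm}] \label{intro_main}
Let $W$ be one of the following:
\begin{enumerate}[(i)]
\item a non-positively graded deformed dg preprojective algebra $\Pi(Q,n,w)$, for example the Ginzburg dg algebra of any finite quiver with polynomial potential;
\item the $n$-Calabi-Yau completion of any finitely cellular dg category, deformed by any potential;
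\item $W_0[x]$, where $W_0$ is any finitely cellular $(n-1)$-Calabi-Yau dg category and $x$ is a central variable of degree $0$.
\end{enumerate}
Then $W$ is Morita equivalent to $\cA\setminus\partial\cA$ for an $n$-pre-Calabi-Yau structure on an explicit directed dg category $\cA$.
\end{thm}

Thus $W$ is determined, up to Morita equivalence, by a finite ordered collection of spherical objects in a proper $(n-1)$-Calabi-Yau category. We make no homogeneity assumption on the potential, and no noetherianity or coherence assumption on $W$.

For aim (c), write $\DRep(W;\mathbf d)$ for the derived moduli stack of representations of dimension vector $\mathbf d$.

\begin{thm}[=Theorem \ref{moduli_thm}] \label{intro_moduli}
In case (i), $\DRep(W;\mathbf d)$ is an open substack of a $(2-n)$-shifted Poisson derived stack with a projective moduli space, and it is exactly the locus where the Poisson structure is non-degenerate.
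\end{thm}

Here is an outline of the proof of Theorem \ref{intro_main}. We homogenize $W$ by a central variable $z$, choosing weights so that the resulting algebra $R$ is still Calabi-Yau at $z=0$. Let $\ell$ be the weight of its Calabi-Yau class. The category $\cA$ consists of $\ell+1$ consecutive twists of $R$. The quotient $R/z^{\ell+1}$ satisfies Serre duality with no shift in weight, so its perfect graded modules modulo finite dimensional ones carry a cyclic trace of degree $n-1$. The objects of $\cA$ become spherical there, and this produces all the terms of the pre-Calabi-Yau structure at once.

Several ingredients have appeared before. Finitely cellular dg categories have smooth compactifications with full exceptional collections, by an idea of Kontsevich developed in \cite{Efi}; that result does not address pre-Calabi-Yau structures. Our $\cA$ is a dg version of the Beilinson algebra of a graded regular algebra \cite{AZ, Orl, MM}. The trace on the quotient category is the one of Amiot \cite{Ami}, lifted to cyclic homology as in \cite{KL}. For preprojective algebras, compactifications of moduli spaces by homogenization are used in \cite{BGK, MN}. Certain Ginzburg algebras are related to geometric Lefschetz fibrations in \cite{Li}. To our knowledge, Theorems \ref{intro_main} and \ref{intro_moduli} are new in this generality.

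These results fall short of a complete answer to the question above. For an arbitrary finitely cellular Calabi-Yau category, we obtain a compactification only after adjoining a variable. Also, we identify the complement with $W$ as a category. We do not compare the Calabi-Yau structure that it inherits from $\cA$ with the given one.

\section{Some noncommutative anticanonical divisors}

Gradings are cohomological, and modules are right modules unless stated otherwise. We write $\per(\cA)$ for the dg category of perfect modules, $(-)^*$ for the linear dual, and $\cA^\vee$ for the derived bimodule dual of the diagonal bimodule. We write $C(\cA,M)$ for the Hochschild chain complex with coefficients in $M$, and $C(\cA)=C(\cA,\cA)$. Quotients of dg categories are those of \cite{Dri}.

A \emph{cyclic trace} of degree $m$ on $\cB$ is a morphism $C(\cB)\to k[-m]$ in the derived category of mixed complexes. It is \emph{non-degenerate} if the pairings
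\[
H^*\cB(X,Y)\otimes H^*\cB(Y,X)\to H^*\cB(X,X)\to k[-m]
\]
are perfect pairings of finite dimensional spaces.

\subsection{Divisors and complements}

A dg or $A_\infty$-category $\cA$ is \emph{directed} if it has a finite totally ordered set of objects and finite dimensional morphism complexes, with $\cA(X,X)=k$ and $\cA(X,Y)=0$ for $X>Y$. Such a category is smooth and proper, and its objects form a full exceptional collection. The bimodules $\cA^*$ and $\cA^\vee$ are mutually inverse.

An $n$-pre-Calabi-Yau structure is a Maurer-Cartan element $\pi=\pi_2+\pi_3+\cdots$ in the cyclic invariant higher Hochschild complex \cite[Section 2.4]{Yeu2}. When morphism complexes are finite dimensional, it has the following equivalent description \cite{KTV}. It is an $A_\infty$-structure on
\[
\partial\cA:=\cA\oplus\cA^*[1-n]
\]
which is cyclic for the standard pairing and has $\cA$ as an $A_\infty$-subcategory. There is then a triangle of $\cA$-bimodules
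\begin{equation}\label{s_triangle}
\cA^*[-n]\xrightarrow{\ s\ }\cA\longrightarrow\partial\cA .
\end{equation}
The map $s$ is the term $\pi_2$. Tensoring it with $\cA^\vee[n]$ gives the usual map $\pi_2^\#:\cA\to\cA^\vee[n]$.

\begin{defn}\label{compl_def}
The \emph{complement} $\cA\setminus\partial\cA$ is the idempotent completion of the quotient of $\per(\cA)$ by the thick subcategory generated by the modules $\partial\cA(-,X)$, for $X\in\cA$.
\end{defn}

In other words, the complement is obtained by inverting $s$.

\subsection{Vanishing cycles}

The next lemma is the algebraic form of the passage from vanishing cycles to the directed Fukaya category; compare \cite{Sei, KTV}.

\begin{lem}\label{vanishing_lem}
Let $F:\cA\to\cB$ be a dg functor, bijective on objects, with $\cA$ directed. Suppose that
\begin{enumerate}
\item $\cB$ has a non-degenerate cyclic trace of degree $n-1$;
\item $H^*\cB(X,X)\cong k\oplus k[1-n]$ for every $X$;
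\item $F:\cA(X,Y)\to\cB(X,Y)$ is a quasi-isomorphism for $X<Y$.
\end{enumerate}
Then $\cA$ has an $n$-pre-Calabi-Yau structure such that $\cA\to\partial\cA$ is quasi-isomorphic to $F$.
\end{lem}

\begin{proof}
In characteristic zero, a dg category with a non-degenerate cyclic trace has a minimal model which is strictly unital and strictly cyclic for the induced pairing. This is the Darboux theorem of \cite[Section 10]{KS}, in the unital form proved in \cite{AT}. Let $\cB'$ be such a model of $\cB$.

Let $\cA'\subset\cB'$ be spanned by the identities and by the spaces $\cB'(X,Y)$ with $X<Y$. By strict unitality, $\cA'$ is an $A_\infty$-subcategory. The strictly unital $A_\infty$-functor $\cA\to\cB\to\cB'$ takes values in $\cA'$, and is a quasi-isomorphism onto it by (3).

The subspace $\cA'$ has a complement spanned by the top classes of the $\cB'(X,X)$ and by the spaces $\cB'(X,Y)$ with $X>Y$. Both subspaces are isotropic, because $n-1\neq0$. Hence $\cB'=\cA'\oplus\cA'^*[1-n]$ with the standard pairing, which is a pre-Calabi-Yau structure on $\cA'$.

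Finally, $\cA$ is $A_\infty$-isomorphic to the direct sum of $\cA'$ and contractible complexes with zero products. Extend the structure by zero and transport it along this isomorphism.
\end{proof}

\subsection{Traces on quotient categories}\label{sec_trace}

Let $\cT$ be a full dg subcategory of $\cP$, and put $\cC=\cP/\cT$. Define a $\cP$-bimodule $\cI$ by the triangle
\begin{equation}\label{I_triangle}
\cI\longrightarrow\cP\longrightarrow\cC\xrightarrow{\ \delta\ }\cI[1].
\end{equation}
By \cite{Dri}, we have $\cI\simeq\cP\Lt_\cT\cP$, and therefore $C(\cP,\cI)\simeq C(\cT)$. Applying $C(\cP,-)$ to \eqref{I_triangle} gives the localization triangle
\[
C(\cT)\to C(\cP)\to C(\cC)\to C(\cT)[1],
\]
which is a triangle of mixed complexes by \cite{Kel99}.

A cyclic trace $\tau$ of degree $n$ on $\cT$ thus induces a cyclic trace $\bar\tau$ of degree $n-1$ on $\cC$. As a functional on $C(\cP,\cI)$, it also defines a map of $\cP$-bimodules
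\begin{equation}\label{phi_def}
\phi_{X,Y}:\cI(X,Y)\longrightarrow\cP(Y,X)^*[-n].
\end{equation}
For $X,Y\in\cT$, this is the pairing defined by $\tau$. By construction,
\begin{equation}\label{trace_formula}
\bar\tau(g\circ f)=\pm\langle\phi(\delta f),g\rangle
\qquad\text{for } f\in H^*\cC(X,Y),\ g\in H^*\cP(Y,X).
\end{equation}

\section{Compactifications of Calabi-Yau algebras}

The example to keep in mind is the Weyl algebra $W=k\langle a,b\rangle/([a,b]-1)$, for which $n=2$. Its homogenization is
\[
R=k[z]\langle a,b\rangle/([a,b]-z^2).
\]
The Calabi-Yau class has weight $2$, and $\cA$ is the Beilinson quiver with objects $R$, $R(1)$, $R(2)$. The divisor $\partial\cA$ is the triple line $z^3=0$, and removing it gives back $W$. We now carry out this construction for dg algebras.

\subsection{Homogenizations}\label{sec_homog}

Fix a finite set $\scO$ and put $\Lambda=\bigoplus_{x\in\scO}ke_x$. We identify dg categories with object set $\scO$ with dg algebras under $\Lambda$. A \emph{weight} is an extra $\mathbb Z$-grading, preserved by differentials and not involved in signs. A \emph{graded} module is a dg module with weights, and its twists are $M(j)_i=M_{i+j}$. We write $\RHom$ for weight preserving maps, and
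\[
\uRHom(M,M')=\bigoplus_j\RHom(M,M'(j)).
\]

\begin{defn}\label{homog_def}
An \emph{$n$-Calabi-Yau homogenization} of $W$, of weight $\ell\geq1$, consists of the following data.
\begin{enumerate}
\item A dg algebra $R=T_\Lambda(V)[z]$ with $R/(z-1)\cong W$. Here $V$ is a finite dimensional $\Lambda$-bimodule in positive weights, $z$ is central of degree $0$ and weight $1$, and the differential preserves weights and vanishes on $\Lambda[z]$.
\item An $n$-Calabi-Yau structure on $R$ over $k[z]$, homogeneous of weight $\ell$. That is, a negative cyclic class $\eta$ of $R$ over $k[z]$, of homological degree $n$ and weight $\ell$, whose Hochschild class gives a quasi-isomorphism $R^\vee[n]\to R(\ell)$. The dual is taken over $R\otimes_{k[z]}R^\op$.
\end{enumerate}
\end{defn}

Order the generators by increasing weight, and then by decreasing degree. This shows that $R$ is finitely cellular, hence smooth, over $k[z]$. Each weight component $R_i$ is finite dimensional, and $R_0=\Lambda$.

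We recall the deformed dg preprojective algebras of \cite{Gin, VdB}, without completion. Let $Q$ be a finite graded quiver with vertex set $\scO$. For each arrow $a$, add an opposite arrow $a^*$ of degree $2-n-|a|$. Let $w$ be a finite linear combination of cyclic words in the doubled quiver, of degree $3-n$, with $\{w,w\}=0$ for the necklace bracket. Then $\Pi(Q,n,w)$ is freely generated by the arrows $a,a^*$ and by loops $t_x$ of degree $1-n$, with
\[
da=\{w,a\},\qquad da^*=\{w,a^*\},\qquad dt_x=e_x\Bigl(\sum_a[a,a^*]\Bigr)e_x .
\]
For $n=2$, we also allow a constant $\lambda_xe_x$ to be subtracted from $dt_x$.

\begin{prop}\label{examples_prop}
Each dg algebra listed in Theorem \ref{intro_main} has an $n$-Calabi-Yau homogenization, after replacing it by a quasi-isomorphic one. In case (i), $V$ can be taken in non-positive degrees.
\end{prop}

\begin{proof}
First suppose that the arrows $a,a^*$ have positive weights such that
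\begin{equation}\label{weight_cond}
\wt(a)+\wt(a^*)=\ell\ \text{ for all }a,\qquad\text{and every term of $w$ has weight }\leq\ell .
\end{equation}
Multiply each term of $w$ by a power of $z$, to obtain $\tilde w$ of weight $\ell$. The element $\{\tilde w,\tilde w\}$ is homogeneous and vanishes at $z=1$, so it is zero. Let $R=\Pi(Q,n,\tilde w)$ over $k[z]$, with $\wt(t_x)=\ell$, and with $\lambda_x$ replaced by $\lambda_xz^\ell$.

This algebra has the standard Calabi-Yau structure (see \cite{VdB, Yeu1} and the appendix of \cite{Kel11}). We describe it in the extended noncommutative de Rham complex of \cite[Section 2.2]{Yeu2}, which computes negative cyclic homology over any commutative $\mathbb Q$-algebra. It is the single term
\[
\omega=\sum_a\pm\, sDa\otimes sDa^*\ \pm\ \sum_x sDt_x\otimes E_x\ \in\ \scX^{(2)}(R).
\]
This has constant coefficients, so $B\omega=0$. In $b\omega$, the terms involving some $E_x$ cancel by the formula for $dt_x$. The other terms cancel because the differential of $a$ and $a^*$ is Hamiltonian. The form $\omega$ pairs the basis of the short resolution $\cS(R)$ perfectly, and it has weight $\ell$. So it suffices to arrange \eqref{weight_cond} in each case.

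(i) Put $\wt(c)=1-M|c|$ for each arrow $c$ of the doubled quiver, where $M\geq1$. Then $\ell=2+M(n-2)$. A term of $w$ of length $p$ has weight $p+M(n-3)$. This is at most $\ell$ when $M\geq p-2$, so any large $M$ works.

(ii) Let $(kQ,d_0)$ be the given finitely cellular category, and let $w_0$ be the potential, a combination of cyclic words in $Q$ of degree $3-n$. By \cite{Kel11, Yeu1}, the deformed completion is $\Pi(Q,n,w)$ with
\[
w=\sum_a\pm\, a^*\,d_0(a)+w_0 .
\]
Choose positive weights on $Q$, in the order in which the cells are attached, so that each term of $d_0(a)$ has weight at most $\wt(a)$. Then choose $\ell$ greater than the weights of all arrows of $Q$ and all terms of $w_0$, and put $\wt(a^*)=\ell-\wt(a)$.

(iii) The $n$-Calabi-Yau completion of $W_0$ is the derived tensor algebra of $W_0^\vee[n-1]\simeq W_0$. It is therefore quasi-isomorphic to $W_0[x]$, and (ii) applies.
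\end{proof}

\subsection{The directed category}

From now on, fix an $n$-Calabi-Yau homogenization $R$ of $W$, of weight $\ell$, and put $N=\ell+1$. Write $R_x=e_xR$ and $\Lambda_x=e_x\Lambda$. We regard $\Lambda=R/R_{>0}$ as a graded module.

\begin{defn}
Let $\cA$ be the dg category of the graded modules $R_x(j)$, for $x\in\scO$ and $0\leq j\leq\ell$. Thus $\cA(R_x(i),R_y(j))=e_yR_{j-i}e_x$.
\end{defn}

Order the objects by $j$, and arbitrarily for equal $j$. Then $\cA$ is directed. We first describe it as a noncommutative projective variety.

Let $K$ be $k[z]$ or $k[z]/(z)$, and put $R_K=R\otimes_{k[z]}K$. A graded $R_K$-module $M$ that is perfect over $K$ is perfect over $R_K$, by smoothness. Moreover, $\eta$ gives
\begin{equation}\label{duality}
\uRHom_{R_K}(M,X)\simeq\bigl(X\Lt_{R_K}\uRHom_K(M,K)\bigr)(\ell)[-n]
\end{equation}
for every graded module $X$. Since $\uRHom_{k[z]}(k,k[z])=k(1)[-1]$, we get in particular
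\begin{equation}\label{gorenstein}
\uRHom_R(\Lambda,R)\simeq\Lambda(N)[-n-1].
\end{equation}

\begin{lem}\label{resolution_lem}
The graded $R$-module $\Lambda_x$ is an iterated extension of one copy of $R_x$, one shifted copy of $R_x(-N)$, and finitely many shifts of modules $R_y(-i)$ with $0<i<N$. The same holds over $R/z$, with $\ell$ in place of $N$.
\end{lem}

\begin{proof}
Put $\Tor(x,y)=\Lambda_x\Lt_R\Lambda_y^*$. It lives in weights $\geq0$. Its weight $0$ part is $k$ if $x=y$, and zero otherwise. Its dual is $\uRHom_R(\Lambda_x,\Lambda_y)$, so \eqref{duality} gives
\[
\Tor(x,y)_i^{\,*}\simeq\Tor(y,x)_{N-i}[-n-1].
\]
Hence $\Tor(x,y)$ lives in weights $0,\dots,N$. Its weight $N$ part is one dimensional if $x=y$, and zero otherwise.

Now filter a semi-free resolution of $\Lambda_x$ by the weight of its generators. The subquotients are quasi-isomorphic to $\bigoplus_y\Tor(x,y)_i\otimes R_y(-i)$, which proves the first claim. The second follows in the same way from \eqref{duality} with $K=k$.
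\end{proof}

Call a graded module \emph{torsion} if it lies in the localizing subcategory generated by the modules $\Lambda(j)$. These modules are compact. So every graded module $X$ has a functorial triangle
\[
\Gamma X\to X\to LX,
\]
with $\Gamma X$ torsion and $\uRHom_R(\Lambda,LX)=0$. Let $\cQ$ be the quotient of $\per^\gr(R)$ by the thick subcategory generated by the $\Lambda(j)$. By \cite{Nee}, we have $\cQ(X,Y)\simeq\RHom_R(X,LY)$.

\begin{lem}\label{torsion_lem}
The cohomology of $\Gamma R$ lives in weights $\leq-N$.
\end{lem}

\begin{proof}
Let $T\subset\Gamma R$ be the submodule of elements of weight $>-N$. Truncation by weight is exact and preserves direct sums. So $T$ lies in the localizing subcategory generated by the $\Lambda(-i)$ with $i>-N$.

For such $i$, we have $\RHom(\Lambda(-i),\Gamma R)\simeq\RHom(\Lambda(-i),R)=0$ by \eqref{gorenstein}. We also have $\RHom(\Lambda(-i),\Gamma R/T)=0$, because $\Lambda(-i)$ has a semi-free resolution with generators of weight $\geq i$. Thus $\RHom(\Lambda(-i),T)=0$ for all $i>-N$, and $T\simeq0$.
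\end{proof}

\begin{prop}\label{beilinson_prop}
The functor $\per(\cA)\to\cQ$ is an equivalence.
\end{prop}

\begin{proof}
For $0\leq i,j\leq\ell$ we have $j-i>-N$. So $\RHom(R(i),\Gamma R(j))=0$ by Lemma \ref{torsion_lem}, and the functor is fully faithful.

The object $\Lambda_x(j+N)$ is zero in $\cQ$. By Lemma \ref{resolution_lem}, the objects $R(j),\dots,R(j+\ell)$ therefore generate the same thick subcategory of $\cQ$ as $R(j+1),\dots,R(j+\ell+1)$. By induction, the image of the functor contains every $R_x(j)$.
\end{proof}

\subsection{The divisor at infinity}

Now put $K=k[z]/(z^N)$ and $S=R/z^N$, and write $S_x=e_xS$. We use the notation of Section \ref{sec_trace}, with $\cP=\per^\gr(S)$, and with $\cT$ the thick subcategory generated by the modules $\Lambda(j)\Lt_RS$. Objects of $\cT$ are perfect over $K$, so they have finite dimensional cohomology. Extension of scalars defines a functor $\cQ\to\cC$.

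Restriction from $S$ to $R$ takes $\cT$ to torsion modules. By adjunction, it takes modules right orthogonal to $\cT$ to modules right orthogonal to all $\Lambda(j)$. Hence it commutes with the localization triangles. For $X,Y\in\per^\gr(R)$, this gives
\begin{equation}\label{adjunction}
\cC(X\Lt_RS,\,Y\Lt_RS)\simeq\cQ\bigl(X,\ \cone(z^N:Y(-N)\to Y)\bigr).
\end{equation}
It also gives $\cI(X,Y)\simeq\RHom_S(X,\Gamma Y)$ for $X,Y\in\cP$, where $\Gamma Y$ is bounded above in weight by Lemma \ref{torsion_lem}.

\begin{lem}\label{T_lem}
The category $\cT$ has a non-degenerate cyclic trace $\tau$ of degree $n$.
\end{lem}

\begin{proof}
Let $\underline\cT$ be the $K$-linear weighted dg category with the objects of $\cT$ and the morphism complexes $\uRHom_S$. We apply the construction of \cite[Theorem 3.1]{BD}, by which a Calabi-Yau structure on a smooth algebra induces a non-degenerate cyclic trace on the modules that are perfect over the base.

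In detail, evaluation of modules is a functor $S^\op\otimes_K\underline\cT\to\per(K)$. It induces a pairing of mixed complexes
\[
C(S^\op/K)\otimes_KC(\underline\cT/K)\to K .
\]
Inserting the reduction of $\eta$ gives a map of mixed complexes $C(\underline\cT/K)\to K(\ell)[-n]$. The associated pairing on morphism complexes is the Serre duality
\[
\uRHom_S(T,T')\simeq\uRHom_K(\uRHom_S(T',T),K)(\ell)[-n],
\]
obtained from $S^\vee[n]\simeq S(\ell)$ as in \eqref{duality}.

Define $\tau$ by composing with $C(\cT)\to C(\underline\cT/K)_0$, and with $K(\ell)_0=kz^\ell\cong k$. Since $N=\ell+1$, the coefficient of $z^\ell$ is a Frobenius form on $K$. It identifies $K(\ell)$ with $K^*$. The weight zero part of the duality is therefore $\cT(T,T')\simeq\cT(T',T)^*[-n]$.
\end{proof}

\begin{lem}\label{phi_lem}
For $X=S_x(i)$ and $Y=S_y(j)$, the map $\phi_{X,Y}$ of \eqref{phi_def} is a quasi-isomorphism.
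\end{lem}

\begin{proof}
For any $m$, the quotient $R_x(i)/R_x(i)_{>m}$ is a finite extension of shifts and twists of summands of $\Lambda$. Extending scalars, we get a triangle
\[
X^{>m}\to X\to X^{\leq m}
\]
in $\cP$. Here $X^{\leq m}\in\cT$, and $X^{>m}$ has a semi-free model with generators of weight $>m$. There are such triangles for $Y$ as well.

Let $T\in\cT$, and take $m$ large. Then $\cI(T,Y^{>m})\simeq\cP(T,Y^{>m})=0$, because $T$ is perfect. Also $\cP(Y^{>m},T)=0$, because $T$ has finite dimensional cohomology. So $\phi_{T,Y}$ is identified with $\phi_{T,Y^{\leq m}}$, which is a quasi-isomorphism by Lemma \ref{T_lem}.

Again take $m$ large. Then $\cI(X^{>m},Y)=0$, because $\Gamma Y$ is bounded above in weight. Also $\cP(Y,X^{>m})=0$. So $\phi_{X,Y}$ is identified with $\phi_{X^{\leq m},Y}$, which is a quasi-isomorphism by the previous paragraph.
\end{proof}

Let $\cB\subset\cC$ be the full subcategory on the objects $S_x(j)$ with $0\leq j\leq\ell$. Let $F:\cA\to\cB$ be reduction modulo $z^N$.

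\begin{prop}\label{divisor_prop}
The functor $F$, with the trace $\bar\tau$ on $\cB$, satisfies the hypotheses of Lemma \ref{vanishing_lem}.
\end{prop}

\begin{proof}
We have $S_i=R_i$ for $i\leq\ell$. So $\cA$ is the full subcategory of $\cP$ on the objects of $\cB$. By \eqref{I_triangle} and Lemma \ref{phi_lem}, there are triangles
\[
\cA(X,Y)\xrightarrow{\ F\ }\cB(X,Y)\xrightarrow{\ \phi\delta\ }\cA(Y,X)^*[1-n].
\]
If $X<Y$, then $\cA(Y,X)=0$. So $F$ is a quasi-isomorphism on $\cA(X,Y)$, and $\phi\delta$ is a quasi-isomorphism on $\cB(Y,X)$. By \eqref{trace_formula}, the pairing of $H^*\cB(Y,X)$ with $H^*\cB(X,Y)$ is perfect.

If $X=Y$, the triangle gives $H^*\cB(X,X)\cong k\oplus k[1-n]$. Formula \eqref{trace_formula} with $g=\mathrm{id}$ shows that $\bar\tau$ is nonzero on the second summand. So this pairing is perfect as well.
\end{proof}

\subsection{The complement}

Setting $z=1$ defines a dg functor $q:\cA\to W$, with $q(R_x(j))=x$. For $1\leq j\leq\ell$, let $z_{x,j}:R_x(j-1)\to R_x(j)$ be the morphism of $\cA$ given by $z$.

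\begin{thm}\label{main_thm}
The category $\cA$ has an $n$-pre-Calabi-Yau structure such that $q$ induces an equivalence
\[
\cA\setminus\partial\cA\ \simeq\ \per(W).
\]
The kernel of $\per(\cA)\to\per(W)$ is generated by the cones of the morphisms $z_{x,j}$.
\end{thm}

\begin{proof}
Proposition \ref{divisor_prop} and Lemma \ref{vanishing_lem} give a pre-Calabi-Yau structure with $\partial\cA\simeq\cB$. Identify $\per(\cA)$ with $\cQ$ by Proposition \ref{beilinson_prop}. By \eqref{adjunction}, the module $\partial\cA(-,R_x(j))$ corresponds to $S_x(j)\in\cQ$. Let $\cK\subset\cQ$ be the thick subcategory generated by these objects, for $0\leq j\leq\ell$. We compute it in two other ways.

The objects $M\in\cQ$ with $\cone(z^N:M(-N)\to M)\in\cK$ form a thick subcategory. It contains the objects of $\cA$, so it is all of $\cQ$. For $M=(R/z)(j)$, the map $z^N$ is zero, so $M$ is a summand of its cone and lies in $\cK$. Conversely, $S$ is an iterated extension of twists of $R/z$. Thus $\cK$ is generated by the objects $(R/z)(j)$ for all $j\in\mathbb Z$.

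Next, by the second claim of Lemma \ref{resolution_lem}, any $\ell$ consecutive twists of $R/z$ generate all its twists in $\cQ$. The argument is the same as in Proposition \ref{beilinson_prop}. So $\cK$ is also generated by the objects $\cone(z_{x,j})=(R_x/z)(j)$, for $1\leq j\leq\ell$.

The module $\Lambda$ is perfect over $R/z$. Therefore $\cQ/\cK$ is the quotient of $\per^\gr(R)$ by the thick subcategory generated by the twists of $R/z$. The graded modules right orthogonal to these twists are those on which $z$ acts by a quasi-isomorphism. By \cite{Nee}, the idempotent completion of $\cQ/\cK$ is $\per^\gr(R[z^{-1}])$. Finally, $R[z^{-1}]\cong W[z,z^{-1}]$ with $W$ in weight zero. So setting $z=1$ identifies this category with $\per(W)$.
\end{proof}

\begin{rem}
Comparing \eqref{s_triangle} with \eqref{adjunction}, we see that the Serre functor of $\per(\cA)$ is $M\mapsto M(-N)[n]$, and that $s$ is multiplication by $z^N$. So $\cA$ behaves like a Fano variety of index $N$, and $\partial\cA$ like the hyperplane at infinity taken with multiplicity $N$.
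\end{rem}

\section{Shifted Poisson compactifications of moduli spaces of representations}

Suppose now that $V$ lies in non-positive degrees. Then $W$ and $\cA$ are non-positively graded, and the results of \cite{Yeu2} apply to both. As in that paper, representations are left modules. We use two facts from there.

First, the points of $\DRep(\cA;\mathbf e)$ over a commutative dg algebra $B$ form the space of dg functors from $\cA$ to projective $B$-modules of ranks $\mathbf e$ \cite[Section 3.2]{Yeu2}. The same holds for $W$.

Second, an $n$-pre-Calabi-Yau structure $\pi$ on $\cA$ induces a $(2-n)$-shifted Poisson structure on $\DRep(\cA;\mathbf e)$. Its bivector, viewed as a map from the cotangent complex to the shifted tangent complex, is the linearization of $\pi_2^\#$ \cite[Sections 4.1 and 4.3]{Yeu2}.

Given $\mathbf d:\scO\to\mathbb N$, define a dimension vector $\tilde{\mathbf d}$ for $\cA$ by $\tilde{\mathbf d}(R_x(j))=\mathbf d(x)$. The function
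\[
\Delta=\prod_{x,j}\det(z_{x,j})
\]
on $\Rep(H^0\cA,\tilde{\mathbf d})$ is semi-invariant for a character $\theta$ of $\GL(\tilde{\mathbf d})$. Let $\overline{\mathcal M}\subset\DRep(\cA;\tilde{\mathbf d})$ be the open substack of $\theta$-semistable representations. Let $\overline M$ be the GIT quotient of $\Rep(H^0\cA,\tilde{\mathbf d})$ with respect to $\theta$.

\begin{thm}\label{moduli_thm}
Equip $\overline{\mathcal M}$ with the $(2-n)$-shifted Poisson structure induced by the pre-Calabi-Yau structure of Theorem \ref{main_thm}.
\begin{enumerate}
\item Restriction along $q$ identifies $\DRep(W;\mathbf d)$ with the open substack $\{\Delta\neq0\}$ of $\overline{\mathcal M}$.
\item This substack is exactly the locus where the Poisson structure is non-degenerate.
\item The scheme $\overline M$ is projective, and its open subscheme $\{\Delta\neq0\}$ is the affine quotient $\Rep(H^0W,\mathbf d)/\!/\GL(\mathbf d)$.
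\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{main_thm}, $\per(W)$ is the idempotent completed quotient of $\per(\cA)$ by the cones of the $z_{x,j}$. By the universal property of the quotient, the space of functors $W\to\per(B)$ is identified with the space of functors $\cA\to\per(B)$ that invert the $z_{x,j}$. For functors with values in projective modules of ranks $\tilde{\mathbf d}$, this condition says that $\Delta$ is invertible. Such representations are $\theta$-semistable by definition.

(2) Let $M$ be a representation of $\cA$ over an extension field of $k$. After base change, we may assume that this field is $k$. Up to a shift, the fibre at $M$ of the linearization of $\pi_2^\#$ is
\[
M^*\Lt_\cA M\longrightarrow M^*\Lt_\cA\cA^\vee[n]\Lt_\cA M .
\]
Since $\cA$ is smooth, $M^*\Lt_\cA\cA^\vee\Lt_\cA M'\simeq\RHom_\cA(M,M')$ for every left module $M'$. By \eqref{s_triangle}, the cone of the displayed map is therefore a shift of
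\[
\RHom_\cA(M,\ \cB\Lt_\cA M)\ \simeq\ \RHom_\cB(\cB\Lt_\cA M,\ \cB\Lt_\cA M).
\]
This vanishes if and only if $\cB\Lt_\cA M=0$. Equivalently, the functor $-\Lt_\cA M$ kills the subcategory $\cK$ from the proof of Theorem \ref{main_thm}. As $\cK$ is generated by the cones of the $z_{x,j}$, this happens exactly when $\Delta(M)\neq0$.

(3) The algebra $H^0\cA$ is a quotient of the path algebra of a quiver without oriented cycles, so $\overline M$ is projective \cite{King}. The open subscheme $\{\Delta\neq0\}$ is the spectrum of the ring of invariant functions on the locus $\{\Delta\neq0\}$ in $\Rep(H^0\cA,\tilde{\mathbf d})$. This is the ring of functions on the corresponding classical quotient stack. By (1), that stack is $[\Rep(H^0W,\mathbf d)/\GL(\mathbf d)]$.
\end{proof}

For $n=2$, the theorem applies to the derived Hamiltonian reductions that define affine quiver varieties, with no flatness assumption on the moment map. For $n=3$, it gives a $(-1)$-shifted Poisson compactification of the derived critical locus of $\mathrm{Tr}(w)$ on the stack of representations of any finite quiver with polynomial potential $w$.

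\begin{thebibliography}{KTV}

\bibitem[Ami]{Ami} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem[AT]{AT} L. Amorim and J. Tu, \emph{On the Morita invariance of categorical enumerative invariants}, arXiv:2209.02744.

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994).

\bibitem[BGK]{BGK} V. Baranovsky, V. Ginzburg and A. Kuznetsov, \emph{Quiver varieties and a noncommutative $\mathbb P^2$}, Compositio Math. 134 (2002).

\bibitem[BD]{BD} C. Brav and T. Dyckerhoff, \emph{Relative Calabi-Yau structures}, Compositio Math. 155 (2019).

\bibitem[Dri]{Dri} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).

\bibitem[Efi]{Efi} A. Efimov, \emph{Wall finiteness obstruction for DG categories}, arXiv:2308.06653.

\bibitem[Gin]{Gin} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

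\bibitem[GP]{GP} E. Giroux and J. Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017).

\bibitem[Kel99]{Kel99} B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999).

\bibitem[Kel11]{Kel11} B. Keller, \emph{Deformed Calabi-Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011).

\bibitem[KL]{KL} B. Keller and J. Liu, \emph{On Amiot's conjecture}, arXiv:2311.06538.

\bibitem[Kin]{King} A. King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem[KS]{KS} M. Kontsevich and Y. Soibelman, \emph{Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, Lecture Notes in Phys. 757 (2009).

\bibitem[KTV]{KTV} M. Kontsevich, A. Takeda and Y. Vlassopoulos, \emph{Pre-Calabi-Yau algebras and topological quantum field theories}, arXiv:2112.14667.

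\bibitem[Li]{Li} Y. Li, \emph{Koszul duality via suspending Lefschetz fibrations}, arXiv:1710.09186.

\bibitem[MN]{MN} K. McGerty and T. Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. 212 (2018).

\bibitem[MM]{MM} H. Minamoto and I. Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. 226 (2011).

\bibitem[Nee]{Nee} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[Orl]{Orl} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270 (2009).

\bibitem[Sei]{Sei} P. Seidel, \emph{Fukaya $A_\infty$-structures associated to Lefschetz fibrations. II}, arXiv:1404.1352.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Calabi-Yau algebras and superpotentials}, Selecta Math. 21 (2015).

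\bibitem[Yeu1]{Yeu1} W.-K. Yeung, \emph{Relative Calabi-Yau completions}, arXiv:1612.06352.

\bibitem[Yeu2]{Yeu2} W.-K. Yeung, \emph{Pre-Calabi-Yau structures and moduli of representations}, arXiv:1802.05398.

\end{thebibliography}

\end{document}
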